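\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\def\bfx{{\mathbf x}}
\def\bfy{{\mathbf y}}
\def\bfh{{\mathbf h}}
\def\grm{{\mathfrak m}}
\def\grM{{\mathfrak M}}

\begin{document}
\title[Powers of sums of three cubes]{On the asymptotic formula for Waring's problem in sums of three cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P05, 11P55}
\keywords{Waring's problem, sums of three cubes, Hardy-Littlewood method.}

\begin{abstract}
Pliego proved the expected asymptotic formula for sums of $s$ $k$-th powers of sums of three positive cubes when $s\geq 9k^{2}-k+2$. We give a short proof, which works in the wider range $s\geq 4k^{2}+2k+3$.
\end{abstract}
\maketitle

\section{Introduction}
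The sums of three positive cubes form a set $\mathscr{C}$ that is conjectured to have positive density, and Wooley \cite{Woo2} has shown that $\lvert\mathscr{C}\cap[1,X]\rvert\gg X^{0.917}$. Additive problems over $\mathscr{C}$ can be attacked without settling this conjecture. For Waring's problem over $\mathscr{C}$, Pliego \cite{Pli1} obtained an asymptotic formula in which each element is weighted by its number of representations, and in \cite{Pli2} he studied solubility for the exponents $2$, $3$ and $4$. Our aim is to give a simpler proof of the asymptotic formula.

We keep the notation of \cite{Pli1}. Fix an integer $k\geq 2$, write $T(\bfx)=x_{1}^{3}+x_{2}^{3}+x_{3}^{3}$, and let $R(n)$ be the number of solutions of
$$n=T(\bfx_{1})^{k}+\dots+T(\bfx_{s})^{k},\qquad \bfx_{1},\dots,\bfx_{s}\in\mathbb{N}^{3}.$$
All coordinates of a solution are automatically at most $P=n^{1/(3k)}$, so this is the function $R(n)$ of \cite{Pli1}. Put
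$$S(q,a)=\sum_{1\leq \mathbf{r}\leq q}e\big(aT(\mathbf{r})^{k}/q\big),\qquad S_{n}(q)=\sum_{\substack{a=1\\ (a,q)=1}}^{q}\big(q^{-3}S(q,a)\big)^{s}e(-an/q),$$
and let $\mathfrak{S}(n)=\sum_{q\geq 1}S_{n}(q)$ be the singular series.

\begin{thm}\label{main}
Let $k\geq 2$ and $s\geq 4k^{2}+2k+3$. For some $\delta>0$ one has
$$R(n)=\Gamma(4/3)^{3s}\,\Gamma(1+1/k)^{s}\,\Gamma(s/k)^{-1}\mathfrak{S}(n)n^{s/k-1}+O(n^{s/k-1-\delta}).$$
The series $\mathfrak{S}(n)$ is absolutely convergent, and $1\ll\mathfrak{S}(n)\ll 1$.
\end{thm}

This contains \cite[Theorem 1.1]{Pli1}, where $s\geq 9k^{2}-k+2$ is assumed. It also contains the refinements for small $k$ in the appendix to that paper, as the following table of admissible values of $s$ shows. We are not aware of any other proof of these results.
\begin{center}
\smallskip
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
$k$ & 2 & 3 & 4 & 5 & 6 & 7\\
\hline
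\cite[Appendix A]{Pli1} & 24 & 63 & 134 & 216 & 316 & 435\\
\hline
Theorem \ref{main} & 23 & 45 & 75 & 113 & 159 & 213\\
\hline
\end{tabular}
\smallskip
\end{center}

On the minor arcs Pliego fixes two of the three cubes, which leaves a polynomial of degree $3k$. Vinogradov's mean value theorem in that degree needs $9k^{2}+3k$ variables, which is too many, and he appeals to a finer estimate of Wooley \cite[Theorem 14.5]{Woo3} for systems with missing degrees. We fix $x_{1}+x_{2}=m$ and $x_{3}=z$ instead. Since
\begin{equation}\label{line}
T(x,m-x,z)=z^{3}+m(3x^{2}-3mx+m^{2}),
\end{equation}
the degree of $T^{k}$ on such a line is only $2k$, and the ordinary form of Vinogradov's theorem suffices. The values of $T^{k}$ on the line are all congruent modulo $m$, and this costs a factor $m$ in the mean value. Two further summands and the divisor bound recover it.

On the major arcs we sum over $T(\bfx)\leq P^{3}$ rather than over a box. The oscillatory integral is then the one from the classical Waring problem, so the three-dimensional integrals of \cite[\S\S5--6]{Pli1} do not arise. For local solubility we use only the triples $(y,0,0)$. This removes the need for Weil's estimates and for the description of $\mathscr{C}$ modulo prime powers in \cite[\S\S3--4]{Pli1}. Apart from Vinogradov's mean value theorem, which is a special case of the theory \cite{Woo3} on which \cite{Pli1} rests, we quote only textbook facts from \cite{Dav} and \cite{Vau}. Each is stated where it is used.

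Several of these devices have a history. That $x^{3}+y^{3}$ is quadratic when $x+y$ is fixed is a classical observation, used for instance in Watson's proof \cite{Wat} of Linnik's seven cube theorem. Ford \cite{For} bounded the mean value of a single equation by Vinogradov's integral by placing most variables in one residue class and counting the others through congruences, and Section \ref{minor} is in the same spirit. Here the modulus is supplied by (\ref{line}). The cut-off on $T(\bfx)$, combined with Weyl's inequality in one variable, is used for other diagonal forms in \cite[\S2]{Pli3}, and a specialisation to $3k$-th powers appears in the proof of \cite[Theorem 1.4]{Pli1}.

Section \ref{minor} contains the mean value estimate, which is the new part of the argument, and the minor arc bound. The singular series is treated in Section \ref{series}. We approximate the generating function in Section \ref{approx} and prove Theorem \ref{main} in Section \ref{final}.

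\emph{Notation}. We write $e(x)=\exp(2\pi i x)$ and assume that $n$ is large. Statements containing $\varepsilon$ are asserted for all $\varepsilon>0$, and $\delta$ is a positive number depending at most on $k$ and $s$. Both may change from line to line. Implicit constants depend at most on $k$, $s$ and $\varepsilon$. Inequalities for vectors are read coordinatewise, and $p^{\tau}\Vert u$ means that $p^{\tau}$ is the exact power of the prime $p$ dividing $u$.

\section{Minor arc estimate}\label{minor}
The goal of this section is an essentially sharp bound for one moment of the generating function, from which the minor arc estimate will follow. Let
$$\mathcal{B}=\big\{\bfx\in\mathbb{N}^{3}:\ T(\bfx)\leq P^{3}\big\},\qquad f(\alpha)=\sum_{\bfx\in\mathcal{B}}e\big(\alpha T(\bfx)^{k}\big).$$
Then $\mathcal{B}\subset[1,P]^{3}$, and orthogonality gives
\begin{equation}\label{orth}
R(n)=\int_{0}^{1}f(\alpha)^{s}e(-\alpha n)\,d\alpha.
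\end{equation}

Put $t=k(2k+1)$, so that the hypothesis of Theorem \ref{main} reads $s\geq 2t+3$. For $\mathbf{u}\in\mathbb{Z}^{2k}$, let $J(\mathbf{u})$ be the number of integer solutions of
\begin{equation}\label{system}
\sum_{i=1}^{t}\big(x_{i}^{l}-y_{i}^{l}\big)=u_{l}\qquad (1\leq l\leq 2k)
\end{equation}
with $1\leq x_{i},y_{i}\leq P$. Then
\begin{equation}\label{vmvt}
J(\mathbf{u})\leq J(\mathbf{0})\ll P^{2t-k(2k+1)+\varepsilon}.
\end{equation}
The first inequality follows from orthogonality and the triangle inequality. The second is Vinogradov's mean value theorem in degree $2k$, due to Bourgain, Demeter and Guth \cite[Theorem 1.1]{BDG}; see also \cite[Corollary 1.3]{Woo3}.

We now cut $\mathcal{B}$ into the lines (\ref{line}). In the rest of this section $m$ and $z$ are integers with $1\leq m\leq 2P$ and $1\leq z\leq P$. We have
$$f(\alpha)=\sum_{m,z}g_{m,z}(\alpha),\qquad\text{where}\quad g_{m,z}(\alpha)=\sum_{x:\ (x,m-x,z)\in\mathcal{B}}e\big(\alpha T(x,m-x,z)^{k}\big).$$
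To each line we attach the integer $b_{m,z}=m/(m,z^{3})$.

\begin{lem}\label{oneline}
Uniformly in $m$ and $z$, one has
$$\int_{0}^{1}\lvert g_{m,z}(\alpha)\rvert^{2t}\,d\alpha\ll P^{2t-2k+\varepsilon}\,b_{m,z}^{1-k}.$$
\end{lem}

\begin{proof}
Write $b=b_{m,z}$ and $c=z^{3}/(m,z^{3})$, so that $(b,c)=1$. By (\ref{line}),
$$T(x,m-x,z)=(m,z^{3})\big(c+bw(x)\big),\qquad\text{where}\quad w(x)=3x^{2}-3mx+m^{2}.$$
By orthogonality and the binomial theorem, the integral is therefore at most the number of choices of $1\leq x_{i},y_{i}\leq P$ for which
\begin{equation}\label{linear}
\sum_{j=1}^{k}\binom{k}{j}c^{k-j}b^{j}h_{j}=0,\qquad\text{where}\quad h_{j}=\sum_{i=1}^{t}\big(w(x_{i})^{j}-w(y_{i})^{j}\big).
\end{equation}

We first count the possible vectors $\bfh=(h_{1},\dots,h_{k})$. Let $j<k$, and suppose that $h_{1},\dots,h_{j-1}$ have been chosen. Reducing (\ref{linear}) modulo $b^{j+1}$ and using $(b,c)=1$, we see that $\binom{k}{j}h_{j}$ is determined modulo $b$. As $h_{j}\ll P^{2j}$ and $b\leq 2P$, this leaves $O(P^{2j}/b)$ choices for $h_{j}$. Finally (\ref{linear}) determines $h_{k}$. Hence there are $O(P^{k(k-1)}b^{1-k})$ possible vectors $\bfh$.

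Now fix $\bfh$ and define $u_{1},\dots,u_{2k}$ by (\ref{system}). Expanding $w(x)^{j}$ shows that $h_{j}-3^{j}u_{2j}$ is a linear form in $u_{1},\dots,u_{2j-1}$, with coefficients depending only on $j$ and $m$. Thus $u_{1},u_{3},\dots,u_{2k-1}$ determine $u_{2},u_{4},\dots,u_{2k}$ in turn. Since $u_{l}\ll P^{l}$, there are $O(P^{k^{2}})$ possible vectors $\mathbf{u}$ for each $\bfh$. By (\ref{vmvt}), the integral is
\[\ll P^{k(k-1)}b^{1-k}\cdot P^{k^{2}}\cdot P^{2t-k(2k+1)+\varepsilon}=P^{2t-2k+\varepsilon}b^{1-k}.\qedhere\]
\end{proof}

For a typical line $b_{m,z}$ has size about $P$, so the lemma saves $P^{3k-1}$ over the trivial bound. The next proposition supplies the remaining factor $P$.

\begin{prop}\label{mean}
We have
$$\int_{0}^{1}\lvert f(\alpha)\rvert^{2t+2}\,d\alpha\ll P^{3(2t+2)-3k+\varepsilon}.$$
\end{prop}

\begin{proof}
Let $N(m)$ be the number of pairs $\bfx,\bfy\in\mathcal{B}$ with $m\mid T(\bfx)^{k}-T(\bfy)^{k}$. By (\ref{line}), every frequency of the trigonometric polynomial $\lvert g_{m,z}\rvert^{2t}$ is a multiple of $m$. On expanding $\lvert f\rvert^{2}$, we deduce that
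\begin{equation}\label{mixed}
\int_{0}^{1}\lvert f\rvert^{2}\lvert g_{m,z}\rvert^{2t}\,d\alpha\leq N(m)\int_{0}^{1}\lvert g_{m,z}\rvert^{2t}\,d\alpha.
\end{equation}

The divisor bound gives the two averages
\begin{equation}\label{divisor}
\sum_{m}N(m)\ll P^{6+\varepsilon},\qquad \sum_{m,z}b_{m,z}^{-1}\leq\sum_{z}\sum_{d\mid z^{3}}\sum_{b\leq 2P}b^{-1}\ll P^{1+\varepsilon}.
\end{equation}
For the first, note that at most $P^{5}$ pairs have $T(\bfx)=T(\bfy)$, and that each of these is counted at most $2P$ times. Any other pair is counted $O(P^{\varepsilon})$ times, because $m$ must divide a non-zero integer of size at most $P^{3k}$.

By H\"older's inequality with exponents $2t/(k-1)$, $2t/(2t-k)$ and $2t$,
\begin{align*}
\lvert f\rvert^{2t}&\leq\Big(\sum_{m,z}b_{m,z}^{-1}\Big)^{k-1}\Big(\sum_{m,z}1\Big)^{2t-k}\sum_{m,z}b_{m,z}^{k-1}\lvert g_{m,z}\rvert^{2t}\\
&\ll P^{4t-k-1+\varepsilon}\sum_{m,z}b_{m,z}^{k-1}\lvert g_{m,z}\rvert^{2t}.
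\end{align*}
Multiply by $\lvert f\rvert^{2}$ and integrate. Then (\ref{mixed}), Lemma \ref{oneline} and (\ref{divisor}) give
\[\int_{0}^{1}\lvert f\rvert^{2t+2}\,d\alpha\ll P^{6t-3k-1+\varepsilon}\sum_{m,z}N(m)\ll P^{6t+6-3k+\varepsilon}.\qedhere\]
\end{proof}

Any power saving on the minor arcs is now enough, so the major arcs can be narrow. Put $Q=P^{1/6}$, and let $\grM\subset\mathbb{R}/\mathbb{Z}$ be the union of the arcs
$$\big\{a/q+\beta:\ \lvert\beta\rvert\leq Q/n\big\},\qquad 1\leq a\leq q\leq Q,\quad (a,q)=1.$$
These are disjoint, since $2Q^{3}<n$. Let $\grm$ be the complement of $\grM$.

\begin{prop}\label{minorarcs}
If $s\geq 2t+3$, then
$$\int_{\grm}\lvert f(\alpha)\rvert^{s}\,d\alpha\ll P^{3s-3k-\delta}.$$
\end{prop}

\begin{proof}
Let $\alpha\in\grm$. Dirichlet's theorem provides coprime $a$ and $q$ with $1\leq q\leq n/Q$ and $\lvert\alpha-a/q\rvert\leq Q/(qn)\leq q^{-2}$, and necessarily $q>Q$. Put $\rho=2^{1-3k}$. For any real polynomial $\psi$ of degree $3k$ with leading coefficient $\alpha$, and any $X\geq 1$, Weyl's inequality \cite[Lemma 2.4]{Vau} states that
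$$\sum_{1\leq x\leq X}e\big(\psi(x)\big)\ll X^{1+\varepsilon}\big(q^{-1}+X^{-1}+qX^{-3k}\big)^{\rho},$$
uniformly in the other coefficients. The right side increases with $X$ because $3k\rho\leq 1$, so it is $O(P^{1+\varepsilon}Q^{-\rho})$ for all $X\leq P$. Applying this to the sum over $x_{1}$, with $x_{2}$ and $x_{3}$ fixed, we obtain $f(\alpha)\ll P^{3+\varepsilon}Q^{-\rho}$. We use this bound for $s-2t-2\geq 1$ of the factors in $\lvert f\rvert^{s}$, and Proposition \ref{mean} for the others.
\end{proof}

\section{Singular series}\label{series}
Here we reduce the convergence and positivity of $\mathfrak{S}(n)$ to two classical facts, each applied in degree $K=3k$.

The first is Hua's estimate \cite[Theorem 7.1]{Vau}. If $\psi\in\mathbb{Z}[x]$ has degree $K$ and its leading coefficient is coprime to $q$, then
\begin{equation}\label{hua}
\sum_{r=1}^{q}e\big(\psi(r)/q\big)\ll_{K,\varepsilon}q^{1-1/K+\varepsilon}.
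\end{equation}
The second is local solubility in Waring's problem \cite[Lemma 2.15 and the proof of Lemma 2.13]{Vau}. If $2^{\nu}\Vert K$ and $s\geq\max(2K,2^{\nu+2})$, then for every $n$ and every prime power $p^{h}$ there is a solution of
\begin{equation}\label{waring}
y_{1}^{K}+\dots+y_{s}^{K}\equiv n\pmod{p^{h}},\qquad p\nmid y_{1}.
\end{equation}
When $K=3k$ we have $2^{\nu}\leq k$, so the condition on $s$ is just $s\geq 6k$.

\begin{prop}\label{singular}
If $s\geq 10k$, then $S_{n}(q)\ll q^{-2}$ and $1\ll\mathfrak{S}(n)\ll 1$, uniformly in $n$.
\end{prop}

\begin{proof}
The polynomial $T(\mathbf{r})^{k}$ is monic of degree $3k$ in $r_{1}$, so (\ref{hua}) gives $S(q,a)\ll q^{3-1/(3k)+\varepsilon}$ when $(a,q)=1$. Hence $S_{n}(q)\ll q^{1-s/(3k)+\varepsilon}\ll q^{-2}$, and $\mathfrak{S}(n)\ll 1$.

For the lower bound we follow the usual route, as in \cite[\S4]{Pli1}. By the Chinese remainder theorem $S_{n}(q)$ is multiplicative in $q$, so
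$$\mathfrak{S}(n)=\prod_{p}\sigma(p),\qquad\text{where}\quad\sigma(p)=\sum_{l=0}^{\infty}S_{n}(p^{l})=1+O(p^{-2}).$$
It is therefore enough to bound each $\sigma(p)$ below by a positive number independent of $n$. Let $M_{n}(p^{h})$ count the solutions modulo $p^{h}$ of
\begin{equation}\label{congruence}
T(\bfx_{1})^{k}+\dots+T(\bfx_{s})^{k}-n\equiv 0\pmod{p^{h}}.
\end{equation}
By orthogonality, $\sum_{l=0}^{h}S_{n}(p^{l})=p^{h(1-3s)}M_{n}(p^{h})$.

Let $p^{\tau}\Vert 3k$ and $\gamma=2\tau+1$, and take a solution of (\ref{waring}) modulo $p^{\gamma}$. The triples $\bfx_{i}=(y_{i},0,0)$ then solve (\ref{congruence}) modulo $p^{\gamma}$. Given $h\geq\gamma$, lift all coordinates except the first coordinate of $\bfx_{1}$ to residues modulo $p^{h}$, in any of the $p^{(h-\gamma)(3s-1)}$ possible ways. The left side of (\ref{congruence}) becomes a polynomial $\Phi$ in the remaining coordinate, with
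$$\Phi(y_{1})\equiv 0,\qquad\Phi'(y_{1})\equiv 3ky_{1}^{3k-1}\pmod{p^{2\tau+1}}.$$
Thus $p^{\tau}\Vert\Phi'(y_{1})$, and by Hensel's lemma $\Phi$ has a root modulo $p^{h}$. It follows that $M_{n}(p^{h})\geq p^{(h-\gamma)(3s-1)}$, and so $\sigma(p)\geq p^{-\gamma(3s-1)}$.
\end{proof}

\section{Approximation on the major arcs}\label{approx}
In this section one partial summation relates $f(\alpha)$ to the integral
$$v(\beta)=\frac{1}{k}\int_{0}^{n}y^{1/k-1}e(\beta y)\,dy$$
of the classical Waring problem. We recall from \cite[Chapter 4]{Dav} that
\begin{equation}\label{vbound}
v(\beta)\ll\min\big(P^{3},\lvert\beta\rvert^{-1/k}\big),
\end{equation}
and that for $s>k$ Fourier inversion and Dirichlet's integral give
\begin{equation}\label{integral}
\int_{-\infty}^{\infty}v(\beta)^{s}e(-\beta n)\,d\beta=\Gamma(1+1/k)^{s}\,\Gamma(s/k)^{-1}n^{s/k-1}.
\end{equation}

\begin{lem}\label{approximation}
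Let $a\in\mathbb{Z}$, $1\leq q\leq P$ and $\beta\in\mathbb{R}$. Then
$$f(a/q+\beta)=\Gamma(4/3)^{3}q^{-3}S(q,a)v(\beta)+O\big(qP^{2}(1+n\lvert\beta\rvert)\big).$$
\end{lem}

\begin{proof}
For $0\leq y\leq n$, the region $\{\bfx\in(0,\infty)^{3}:T(\bfx)^{k}\leq y\}$ is a convex subset of $[0,P]^{3}$, and by Dirichlet's integral its volume is $\Gamma(4/3)^{3}y^{1/k}$. Let $A(y)$ be the sum of $e(aT(\bfx)^{k}/q)$ over its integer points. Tile $\mathbb{R}^{3}$ by half-open cubes of side $q$. Each cube inside the region contributes $S(q,a)$ to $A(y)$, and only $O(P^{2}/q^{2})$ cubes meet the boundary. Hence
$$A(y)=\Gamma(4/3)^{3}q^{-3}S(q,a)y^{1/k}+E(y),\qquad E(y)\ll qP^{2}.$$
Insert this into $f(a/q+\beta)=\int_{0}^{n}e(\beta y)\,dA(y)$. The first term gives the stated main term. After integration by parts, the second gives
\[E(n)e(\beta n)-2\pi i\beta\int_{0}^{n}E(y)e(\beta y)\,dy\ll qP^{2}(1+n\lvert\beta\rvert).\qedhere\]
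\end{proof}

\section{The asymptotic formula for $R(n)$}\label{final}
It remains to integrate this approximation over the major arcs.

\begin{prop}\label{majorarcs}
If $s\geq 10k$, then
$$\int_{\grM}f(\alpha)^{s}e(-\alpha n)\,d\alpha=\frac{\Gamma(4/3)^{3s}\,\Gamma(1+1/k)^{s}}{\Gamma(s/k)}\mathfrak{S}(n)n^{s/k-1}+O\big(n^{s/k-1}Q^{-1}\big).$$
\end{prop}

\begin{proof}
On $\grM$ the error in Lemma \ref{approximation} is $O(Q^{2}P^{2})$, while $f$ and its approximation are both $O(P^{3})$. Their $s$-th powers therefore differ by $O(Q^{2}P^{3s-1})$. Since $\grM$ has measure $O(Q^{3}/n)$ and $Q^{5}/P=Q^{-1}$, the integral equals
$$\Gamma(4/3)^{3s}\sum_{q\leq Q}S_{n}(q)\int_{-Q/n}^{Q/n}v(\beta)^{s}e(-\beta n)\,d\beta+O\big(n^{s/k-1}Q^{-1}\big).$$
By Proposition \ref{singular}, the sum is $\mathfrak{S}(n)+O(Q^{-1})$ and is bounded. By (\ref{vbound}), the last integral differs from (\ref{integral}) by $O\big((n/Q)^{s/k-1}\big)$, which is $O(n^{s/k-1}Q^{-1})$. Multiplying the two estimates completes the proof.
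\end{proof}

For $k\geq 2$ we have $4k^{2}+2k+3>10k$. Since $P^{3s-3k}=n^{s/k-1}$, Theorem \ref{main} is now a consequence of (\ref{orth}) and Propositions \ref{minorarcs}, \ref{singular} and \ref{majorarcs}.

We close by noting that the range of \cite[Theorem 1.1]{Pli1} does not require the full strength of Vinogradov's mean value theorem. Section \ref{minor} applies unchanged to any integer $t\geq k$ for which (\ref{vmvt}) holds. An earlier theorem of Wooley \cite[Theorem 1.1]{Woo1} gives (\ref{vmvt}) for $t=4k^{2}-1$. That result alone yields the conclusion of Theorem \ref{main} for $s\geq 8k^{2}+1$, and $8k^{2}+1<9k^{2}-k+2$.

\end{document}
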